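\documentclass[10pt]{amsart}
\allowdisplaybreaks
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcounter{dummy} \numberwithin{dummy}{section}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[dummy]{Remark}
\newtheorem{example}[dummy]{Example}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\field}{\mathbb{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title[Integrability of optimal rolling]{Optimal rolling of manifolds is integrable only in constant curvature}
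\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37J30, 37J35, 53C17, 70E18}
\keywords{Rolling manifolds, Integrable Hamiltonian systems, Optimal control, Sub-Riemannian manifolds, Abnormal curves}

\begin{document}

\begin{abstract}
Given two smooth Riemannian manifolds of any dimension $n\geq 2$, we determine when the Hamiltonian system for the shortest rollings of one on the other is integrable. Near a configuration where the difference of the curvature operators is invertible, a complete family of first integrals that are polynomial or analytic in the momenta exists if and only if both manifolds have constant sectional curvature. No symmetry of the metrics and no bound on the degree of the integrals is assumed. The proof degenerates the system to charged particles in linear magnetic fields. We also show that abnormal curves obstruct integrability on general sub-Riemannian manifolds of rank two.
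\end{abstract}

\maketitle

\section{Introduction}
The shortest way to roll a ball from one position and orientation on a plane to another is described by elliptic functions \cite{AW86}. V.~Jurdjevic \cite{Jur93} identified the curves traced by the point of contact as Euler's elastica, and the analysis was later extended to spaces of constant curvature in any dimension \cite{Zim05,JZ08}. For two arbitrary Riemannian manifolds $M$ and $\widehat M$ rolling without twisting or slipping, much is known about which configurations can be reached, see e.g. \cite{BH93,CK10,Gro12}. The equations for the shortest rollings in this generality were found by E.~Grong \cite{Gro16}, who pointed out that results on optimality had been confined to constant curvature, already in dimension two. For locally symmetric spaces his equations have constant coefficients, so one could hope for further solvable cases. We will show that, under the non-degeneracy condition of \cite{Gro16}, there are none.

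The problem can be described as follows. A configuration is an isometry $q$ from a tangent space of $M$ to a tangent space of $\widehat M$. In parallel frames along a rolling, the curvature operators $R$ and $\widehat R$ become symmetric endomorphisms of $\so(n)$, and the equations read
\begin{equation}\label{optimal}
\dot u=-\big((R-\widehat R)\Lambda\big)u,\qquad \dot\Lambda=u\wedge v,\qquad \dot v=(\widehat R\Lambda)u .
\end{equation}
Here $u\in\real^n$ is the velocity of the point of contact, while $\Lambda\in\so(n)$ and $v\in\real^n$ are multipliers. Together with the motion of $q$, this is a Hamiltonian system with $2n+\frac12n(n-1)$ degrees of freedom. The non-degeneracy condition is that $R-\widehat R$ is invertible. Our main result, Theorem~\ref{th:main}, is that \emph{near any such configuration the system is integrable if and only if both manifolds have constant sectional curvature.} The integrals may be polynomials in the momenta of any degree, or analytic, and they need not commute.

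Earlier non-integrability results for sub-Riemannian geodesics concern particular Carnot groups \cite{MSS97,LS18}, or integrals of low degree \cite{KVL17}. For Riemannian metrics, it is known that a generic metric has no nontrivial polynomial integrals \cite{KM16}. Results of these types leave room for exceptional cases, and our task is to exclude all of them in a family depending on two arbitrary metrics. To our knowledge, this has not been done before even for a surface rolling on a plane.

Our method uses that the energy levels of a sub-Riemannian Hamiltonian are not compact. By sending the multipliers to infinity at suitable rates, we obtain polynomial Hamiltonians as limits. In Section~\ref{sec:limits} we adapt a lemma of Ziglin \cite{Zig82} to show that such limits inherit integrability. Two model systems are treated in Section~\ref{sec:models}. The first is handled by Poincar\'e's perturbative method, see \cite{Koz96}, and the obstruction found is an algebraic counterpart of the failure of adiabatic invariance at a separatrix \cite{Nei86}. The second is handled by a theorem of Morales-Ruiz and Ramis \cite{MR01}. In Section~\ref{sec:ranktwo} we obtain a necessary condition for integrability of sub-Riemannian manifolds of rank two in terms of their abnormal curves, which will settle the case of surfaces.

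Section~\ref{sec:rolling} is devoted to rolling. For $n\geq3$, we use the description in \cite{Gro16} of extremals as generalized charged particles to pass to a linear magnetic field on $\real^n$. We then make the field strong in all but two or three directions and average over the fast gyration, as in guiding center theory \cite{Nor63}. What remains is the first model if $n$ is even and the second if $n$ is odd. Integrability in constant curvature is essentially contained in \cite{JZ08}, and we verify it in the form that we need in Section~\ref{sec:spaceform}.

The more technical proofs are collected in Section~\ref{sec:proofs}.

\section{Limits of integrable Hamiltonian systems}
\subsection{Notation and conventions}
Manifolds and metrics are of class $C^\infty$, and manifolds are connected. In canonical coordinates $z=(x,p)$ on $\real^{2N}$ we put
$$\{f,g\}=\sum_{i=1}^N(\partial_{p_i}f\,\partial_{x_i}g-\partial_{x_i}f\,\partial_{p_i}g),$$
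so that $\dot f=\{H,f\}$ along the flow of $H$. If $h_X(\lambda)=\lambda(X)$ is the momentum of a vector field $X$, then $\{h_X,h_Y\}=h_{[X,Y]}$. The annihilator of a subbundle $D$ is denoted by $\Ann(D)$.

The symbol $\field$ stands for $\real$ or the field $\real(t)$ of rational functions. We write $\field[z][[\ve]]$ for the formal power series in $\ve$ with polynomial coefficients, and $\field[z]((\ve))$ if finitely many negative powers are allowed. Differentials and brackets are always taken with respect to $z$.

\subsection{Complete families of integrals}
Let $H$ be a Hamiltonian with $N$ degrees of freedom. We call $F_1,\dots,F_m$ \emph{a complete family of integrals} of $H$ if
\begin{equation}\label{complete}
\{H,F_i\}=0,\qquad \operatorname{rank}\big(\{F_i,F_j\}\big)\leq 2(m-N),\qquad dF_1\wedge\dots\wedge dF_m\not\equiv0 .
\end{equation}
For $m=N$ this is integrability in the sense of Liouville, and $m>N$ allows for non-commutative integrability \cite{MF78}. At a point where the differentials are independent, the rank condition says that their span $W$ is coisotropic, that is, it contains its symplectic complement $W^\perp$.

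\begin{definition}\label{def:integrable}
A smooth function $H$ on $T^*Q$ is integrable at $q\in Q$ if it has a complete family of smooth integrals near the zero covector $0_q$, such that $dF_1\wedge\dots\wedge dF_m$ does not vanish to infinite order at $0_q$.
\end{definition}

The last requirement holds for any real analytic complete family. It also holds if the $F_i$ are polynomial in the momenta, with smooth coefficients, and are independent at some covector over $q$. Note that the set of points at which $H$ is integrable is open.

\subsection{Passing to a limit}\label{sec:limits}
We say that a polynomial $H\in\field[z]$ is \emph{integrable} if it has a complete family in $\field[z]$. A series $H_\ve\in\field[z][[\ve]]$ is called integrable if it has a complete family in $\field[z]((\ve))$. The following is a version of Ziglin's lemma \cite{Zig82}.

\begin{lemma}\label{lemma:ziglin}
An integrable series $H_\ve=H_0+O(\ve)$ has a complete family $G_1,\dots,G_m\in\field[z][[\ve]]$ whose constant terms $g_1,\dots,g_m$ form a complete family for $H_0$. In particular, $H_0$ is integrable.
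\end{lemma}

Integrable series arise by rescaling. If we multiply the variables by powers of $\ve$ in such a way that the symplectic form is multiplied by a power of $\ve$, then a complete family of polynomials is transformed into a complete family. The next lemma does the same for smooth functions, where composition means substitution in the Taylor series at $0_q$.

\begin{lemma}\label{lemma:zoom}
Let $H$ be a smooth function on $T^*Q$ which is integrable at $q$, and let $x$ be coordinates centered at $q$. For $\alpha,\beta\in\field^N$, define
\begin{equation}\label{zoom}
\Phi_\ve(x,p)=(\ve x,\ \ve\alpha+\ve^2\beta+\ve^3p).
\end{equation}
If $\ve^{-6}H\circ\Phi_\ve$ has no negative powers of $\ve$, then it is an integrable series.
\end{lemma}

Both lemmas are proved in Section~\ref{sec:prooflimits}.

\subsection{Two model systems}\label{sec:models}
\subsubsection{A magnetic field vanishing along a line}
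Let $(s,c)$ and $(r,\eta)$ be two pairs of position and momentum, and let $z''$ denote any further canonical variables. Consider
\begin{equation}\label{martinet}
H_0=\tfrac12(\eta^2+u^2),\qquad u=c-\tfrac12r^2 .
\end{equation}
This is a charged particle in the $(s,r)$-plane, with field strength $r$.

\begin{proposition}\label{prop:martinet}
Let $H_\ve=H_0+\ve^eH_1+O(\ve^{e+1})$, $e\geq1$, be an integrable series over $\real$. Assume that
$$\partial_sH_1=\kappa_0+\kappa_1ur+\kappa_2ur^2,$$
where the $\kappa_i$ depend only on $z''$. Then $\kappa_0=\kappa_2=0$.
\end{proposition}
We give the proof in Section~\ref{sec:proofmartinet}.

\subsubsection{A quartic potential}
\begin{proposition}\label{prop:quartic}
Let $k_1,k_2\in\real$ and let $L$ be a linear function. If
$$\tfrac12(\eta_1^2+\eta_2^2)+\tfrac18(k_1r_1^2+k_2r_2^2)^2+L(r_1,r_2)$$
is an integrable polynomial on $\real^4$, then $k_1k_2(k_1-k_2)=0$.
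\end{proposition}

\begin{proof}
Rescale $(r,\eta)$ to $(r/\ve,\eta/\ve^2)$ and multiply the Hamiltonian by $\ve^4$. By Lemma~\ref{lemma:ziglin}, we may then assume that $L=0$. We use the following case of the main theorem of \cite{MR01}. Suppose that $V$ is a homogeneous quartic polynomial in two variables and that $\frac12|\eta|^2+V(r)$ has a meromorphic integral independent of the Hamiltonian. Then at any $d\neq0$ with $\nabla V(d)=d$, the eigenvalues of the Hessian of $V$ belong to the set
$$\Big\{\,j(2j-1),\quad \tfrac38+2j(j+1),\quad -\tfrac18+\tfrac29(1+3j)^2\ :\ j\in\mathbb Z\,\Big\}.$$
If $k_1k_2\neq0$, the points $d=(\sqrt2/k_1,0)$ and $d=(0,\sqrt2/k_2)$ show that both $k_2/k_1$ and $k_1/k_2$ are in this set. Its elements are non-negative and have reduced denominator $1$, $8$ or $72$. Those in the interval $(0,1)$ are $\frac38$, $\frac7{72}$ and $\frac{55}{72}$, and their reciprocals are not in the set. Hence $k_1=k_2$.
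\end{proof}

\subsection{Sub-Riemannian manifolds of rank two}\label{sec:ranktwo}
Let $D\subseteq TQ$ be a subbundle of rank two with a metric, such that $D^2=D+[D,D]$ has rank three. If $X_1,X_2$ is a local orthonormal frame, the sub-Riemannian Hamiltonian is $H=\frac12(h_{X_1}^2+h_{X_2}^2)$. A covector $\lambda\in\Ann(D^2)$ over $q$ defines a linear functional on $D_q$ and a number,
$$\ell_\lambda(X)=\lambda([X,[X_1,X_2]]),\qquad \rho(\lambda)=\|\ell_\lambda\| .$$
A change of frame can only change the sign of $\ell_\lambda$. Where $\rho\neq0$, the vector field $\ell_\lambda(X_2)\vec h_{X_1}-\ell_\lambda(X_1)\vec h_{X_2}$ is tangent to $\Ann(D^2)$. Its integral curves are \emph{the regular abnormal extremals} of \cite{LS95}. Their projections to $Q$ are tangent to $\ker\ell_\lambda$.

\begin{theorem}\label{th:ranktwo}
If $H$ is integrable at $q$, then the derivative of $\rho$ along every regular abnormal extremal vanishes at the covectors over $q$.
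\end{theorem}
The proof is in Section~\ref{sec:proofranktwo}.

\begin{example}
Consider a Carnot group with Lie algebra $\frakn_1\oplus\frakn_2\oplus\cdots$, where $\dim\frakn_1=\dim\frakn_3=2$, and put $X_3=[X_1,X_2]$. Along an abnormal extremal with velocity $a\in\frakn_1$, the derivative of $\ell_\lambda(b)$ is $\lambda([a,[b,X_3]])$. The direction $a$ is determined by $\lambda|_{\frakn_3}$ and is arbitrary, while $\lambda|_{\frakn_4}$ can be chosen freely. Hence integrability forces $[a,[b,X_3]]=0$ for all $a\perp b$, which means that
$$[a,[b,X_3]]=\langle a,b\rangle X\qquad\text{for some } X\in\frakn_4 .$$
This excludes the free groups of rank two and step at least four, compare \cite{LS18}. With growth vector $(2,3,5,6)$, it excludes a complete family of any degree unless the bilinear form on the left is proportional to the metric, compare \cite{KVL17}.
\end{example}

\section{Integrability of optimal rolling}\label{sec:rolling}
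\subsection{The rolling Hamiltonian}
Let $M$ and $\widehat M$ be oriented Riemannian manifolds of dimension $n\geq2$. Let $Q$ be the manifold of orientation preserving isometries $q:T_xM\to T_{\widehat x}\widehat M$, with projections $\pi(q)=x$ and $\widehat\pi(q)=\widehat x$. Its dimension is $N=2n+\frac12n(n-1)$. Rollings without twisting or slipping are the curves tangent to an Ehresmann connection $D$ on $\pi$, which we give the metric lifted from $M$. We recall its description by frame bundles from \cite[Section~3]{Gro16}, with our own normalization.

For $a,b\in\real^n$, put $a\wedge b=ab^\dagger-ba^\dagger\in\so(n)$. We use the inner product $\langle A,B\rangle=-\frac12\tr AB$, so that $\langle A,a\wedge b\rangle=a^\dagger Ab$. An oriented plane will be identified with its unit bivector. In an orthonormal frame, the curvature of $M$ is a symmetric endomorphism $R$ of $\so(n)$ satisfying the first Bianchi identity, and $R=K\id$ for constant curvature $K$. The oriented orthonormal frame bundle of $M$ has horizontal vector fields $X(a)$ and vertical vector fields $\xi(A)$, with
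\begin{equation}\label{structure}
\begin{gathered}
{}[X(a),X(b)]=-\xi(R(a\wedge b)),\qquad [\xi(A),X(a)]=X(Aa),\\
[\xi(A),\xi(B)]=\xi([A,B]).
\end{gathered}
\end{equation}
The same objects for $\widehat M$ are marked with a hat. The space $Q$ is the quotient of the product of the two frame bundles by the diagonal action of $\SO(n)$, and $D$ is the image of the vector fields $Z(a)=X(a)+\widehat X(a)$.

A covector on $Q$ pulls back to a covector $\lambda$ annihilating all $\xi(A)+\widehat\xi(A)$. We define its components $(u,\Lambda,v)$ by
$$\langle u,a\rangle=\lambda(Z(a)),\qquad\langle\Lambda,A\rangle=\lambda(\widehat\xi(A)),\qquad\langle v,a\rangle=\lambda(\widehat X(a)).$$
The pair $(\Lambda,v)$ records the restriction of the covector to the fiber of $\pi$. The sub-Riemannian Hamiltonian is $H=\frac12|u|^2$, and \eqref{structure} gives the equations \eqref{optimal}. Write
$$S=S_q=R-\widehat R,$$
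where the two frames are matched by $q$. We need two further consequences of \eqref{structure}. The curvature $\calR$ of the connection $D$ satisfies
\begin{equation}\label{curvature}
\lambda(\calR(a,b))=\langle S\Lambda,a\wedge b\rangle .
\end{equation}
Also, rolling along a curve in $M$ with velocity $a$ gives local diffeomorphisms between the fibers of $\pi$. For a covector $\lambda$ on the fiber that is transported by these maps, we have $\frac{d}{dt}\lambda(Y)=\lambda([Z(a),Y])$ for $Y=\widehat\xi(A)$ and $Y=\widehat X(b)$. Thus, in parallel frames,
\begin{equation}\label{transport}
\dot\Lambda=a\wedge v,\qquad \dot v=(\widehat R\Lambda)a .
\end{equation}
This is the parallel transport $\blacktriangledown$ of \cite{Gro16}.

\subsection{The integrable cases}
We consider the following condition on a configuration $q$.
\begin{enumerate}
\item[\sf (A)] The map $S_q$ is invertible.
\end{enumerate}
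If {\sf (A)} holds everywhere, then $D$ is bracket-generating and every rolling of minimal length is the projection of an integral curve of $H$, see \cite{Gro12,Gro16}.

\begin{theorem}\label{th:main}
Assume that {\sf (A)} holds at $q\in Q$. Then the following are equivalent.
\begin{enumerate}[\rm (a)]
\item The Hamiltonian $H$ is integrable at $q$.
\item The manifolds $M$ and $\widehat M$ have constant sectional curvature near $\pi(q)$ and $\widehat\pi(q)$, respectively.
\item Over a neighborhood of $q$, the Hamiltonian $H$ has $N$ commuting integrals, polynomial in the momenta and independent on a dense open set.
\end{enumerate}
More precisely, {\rm (b)} gives integrals as in {\rm (c)} that are real analytic, and {\rm (c)} at $q$ implies {\rm (b)}.
\end{theorem}

\begin{corollary}\label{cor:global}
Suppose that $n=2$, or that {\sf (A)} holds at one point. If $H$ is integrable at every point of a dense subset of $Q$, then $M$ and $\widehat M$ both have constant sectional curvature.
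\end{corollary}

We will prove (a)$\,\Rightarrow\,$(b) in Sections~\ref{sec:proofmain} and \ref{sec:surfaces}. In Section~\ref{sec:spaceform} we show that (b) gives real analytic integrals as in (c), so that (b) implies both (a) and (c). The corollary and the implication (c)$\,\Rightarrow\,$(b) follow from (a)$\,\Rightarrow\,$(b) by the next argument.

\begin{proof}[Proof of Corollary~\ref{cor:global} and of {\rm (c)$\,\Rightarrow\,$(b)}]
Let $O$ be an open set on which {\sf (A)} holds, and in which the points of integrability are dense. Under (c), a neighborhood of $q$ has these properties. The equations $R=K\id$ and $dK=0$, with $K$ the normalized scalar curvature, and the same equations for $\widehat M$, hold on a dense subset of $O$. By continuity they hold on $O$, which gives (b).

For the corollary, let $O$ be the set of all points satisfying {\sf (A)}. If it is non-empty, let $K\neq\widehat K$ be the curvatures at one of its points. The set where $R=K\id$ and $\widehat R=\widehat K\id$ is closed and contained in $O$, hence also open, and so it equals $Q$. If $n=2$ and $O$ is empty, then $K(x)=\widehat K(\widehat x)$ for all $x$ and $\widehat x$, and both functions are constant.
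\end{proof}

\begin{remark}
\begin{enumerate}[\rm (a)]
\item Local symmetry does not help. For example, if $M$ is any irreducible symmetric space other than a space form and $\widehat M$ is a round sphere, then {\sf (A)} holds for all but finitely many radii, and $H$ is then nowhere integrable.
\item We make no claim about pairs of dimension $n\geq3$ for which {\sf (A)} fails everywhere, nor about smooth families whose Jacobian is flat along the zero section.
\end{enumerate}
\end{remark}

\subsection{Proof of Theorem~\ref{th:main} in dimension at least three}\label{sec:proofmain}
Let $n\geq3$, and assume that $H$ is integrable at a point $q$ where $S=S_q$ is invertible. Our aim is to show that $S$ is a multiple of the identity.

\subsubsection{Step 1: A linear magnetic field}
Choose $v\in\real^n$ and a skew-symmetric matrix $B_0$ with entries in $\field=\real(t)$. By the first Bianchi identity,
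\begin{equation}\label{field}
B(x)=B_0+S(x\wedge v)
\end{equation}
is a closed two-form on $\real^n$. By a \emph{potential} of $B$ we mean polynomials $A_1,\dots,A_n$ with $\partial_iA_j-\partial_jA_i=B_{ij}$. We claim that
\begin{equation}\label{magnetic}
H^B=\tfrac12|p+A(x)|^2
\end{equation}
is an integrable polynomial over $\field$, when considered as a function on $\real^{2N}$ which is independent of the last $N-n$ canonical pairs. Two potentials give Hamiltonians related by a canonical map $p\mapsto p+d\chi$ with $\chi$ polynomial, so it is enough to treat one of them.

Take normal coordinates $x$ on $M$ centered at $\pi(q)$, with the frame that is parallel along radial geodesics. On the fiber of $\pi$ through $q$, take coordinates $y$ centered at $q$, the first $n$ of which are pulled back from $\widehat M$. Let $(x,y)$ denote the configuration obtained from $y$ by rolling along $\tau\mapsto\tau x$, $0\leq\tau\leq1$. The horizontal lift of $\partial_{x_j}$ is then $\partial_{x_j}+W_j$, where the $W_j$ are vertical and $\sum_jx_jW_j=0$. Contracting the formula $\calR_{ij}=\partial_{x_i}W_j-\partial_{x_j}W_i+[W_i,W_j]$ with $x_i$, we get $\sum_ix_i\calR_{ij}=W_j+\sum_ix_i\partial_{x_i}W_j$. Hence
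\begin{equation}\label{radial}
W_j(x,y)=\int_0^1\tau\sum_ix_i\,\calR_{ij}(\tau x,y)\,d\tau .
\end{equation}

Let $\theta$ be a linear combination of the $dy_k$ with constant coefficients, and denote its components at $(x,y)$ by $\Lambda^\theta$ and $v^\theta$. It is invariant under rolling along radial geodesics, so \eqref{transport} gives
$$\Lambda^\theta(x,y)=\Lambda^\theta(0,y)+x\wedge v^\theta(0,y)+O(|x|^2).$$
Choose a combination $\alpha$ of $dy_1,\dots,dy_n$ with $v^\alpha(0,0)=v$. Then $\Lambda^\alpha(0,y)=0$ for all $y$. Choose a combination $\beta$ of the $dy_k$, with coefficients in $\field$, such that $\Lambda^\beta(0,0)=S^{-1}B_0$. By \eqref{curvature},
$$(\ve^{-1}\alpha+\beta)\big(\calR_{ij}(\ve x,\ve y)\big)=B_{ij}(x)+O(\ve).$$
It follows from \eqref{radial} that the map \eqref{zoom} transforms the momentum of $\partial_{x_j}+W_j$ into
$$\ve^3\big(p_j+A_j(x)+O(\ve)\big),\qquad A_j(x)=\int_0^1\tau\sum_ix_iB_{ij}(\tau x)\,d\tau .$$
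Since $B$ is closed, $A$ is a potential. The metric of $M$ is euclidean at $x=0$, so $\ve^{-6}H\circ\Phi_\ve=H^B+O(\ve)$. The claim follows from Lemmas~\ref{lemma:zoom} and~\ref{lemma:ziglin}.

\subsubsection{Step 2: Averaging over the gyration}
Choose an orthogonal decomposition
$$\real^n=P\oplus\Pi_1\oplus\dots\oplus\Pi_\nu,$$
where the $\Pi_j$ are oriented planes, and $\dim P$ is $2$ for even $n$ and $3$ for odd $n$. Write $x=(x',x'')\in P\oplus P^\perp$. In \eqref{field}, we take
$$B_0=t^{-2}\Omega,\qquad\Omega=\sum_j\omega_j\Pi_j,$$
with $\omega_j>0$ linearly independent over $\mathbb Q$. For $n=3$, we have $\nu=0$ and no averaging is needed.

Let $A'(x')$ be a potential for the restriction of $B^1(x)=S(x\wedge v)$ to $P$. The homotopy formula for the retraction $(x',\tau x'')$ extends it to a potential of $B^1$. The components of this potential along $P$ are $A'(x')+O(|x''|)$, and those along $P^\perp$ are $\frac12\sum_ix_i''B^1_{ij}(x',0)+O(|x''|^2)$. For $B_0$ we use the potential $-\frac12t^{-2}\Omega x''$.

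If $n$ is odd, we will always let $v$ be a unit vector in $P$. Then $B^1$ is independent of $s=\langle x,v\rangle$. We will choose $A'$ independent of $s$, and its extension then has the same property. Let $c$ be the momentum conjugate to $s$.

We now make the canonical substitution $x''=tX$, $p''=Y/t$. For odd $n$, we also replace $(s,c)$ by $(s/t,tc)$. With $w=Y-\frac12\Omega X$, the result is
\begin{gather*}
t^2H^B=\tfrac12|w|^2+t^2H_2+O(t^3),\\
H_2=\tfrac12|p'+A'(x')|^2+\tfrac12X^\dagger B^1(x',0)\,w,
\end{gather*}
where for odd $n$ the component $c$ of $p'$ is set to zero. By Step~1, this is an integrable series in $t$ over $\real$. Lemma~\ref{lemma:ziglin} gives a complete family $G_i=g_i+tG_i^{(1)}+t^2G_i^{(2)}+\cdots$ with
\begin{equation}\label{orders}
\{\tfrac12|w|^2,g_i\}=0,\qquad\{\tfrac12|w|^2,G^{(2)}_i\}+\{H_2,g_i\}=0 .
\end{equation}

The flow of $\frac12|w|^2$ is $\dot X=w$, $\dot w=-\Omega w$. It fixes $X+\Omega^{-1}w$ and rotates the component $w_j\in\Pi_j$ with frequency $\omega_j$. It is therefore dense in the torus action generated by the functions $I_j=|w_j|^2/(2\omega_j)$, and so the $g_i$ commute with every $I_j$. Averaging the second equation of \eqref{orders} over the torus gives $\{\bar H,g_i\}=0$, where $\bar H$ is the average of $H_2$. Substituting $X=(X+\Omega^{-1}w)-\Omega^{-1}w$, we find
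\begin{equation}\label{averaged}
\bar H=\tfrac12|p'+A'(x')|^2+\sum_{j=1}^\nu I_j\,b_j(x'),\qquad b_j(x')=\langle S(x'\wedge v),\Pi_j\rangle .
\end{equation}

For both parities, $\bar H$ depends on two canonical pairs $z'\in\real^4$, and on the other variables $z''$ only through the $I_j$. As $\{I_j,g_i\}=0$, each $g_i(\cdot,z'')$ is an integral of $\bar H(\cdot,z'')$ on $\real^4$. At a generic point, the span $W$ of the $dg_i$ is coisotropic. Its projection to the $z'$-variables has dimension at least two, since the symplectic complement of this projection in $\real^4$ is contained in the isotropic space $W^\perp$. Hence, for generic $z''$, one of the $g_i(\cdot,z'')$ is independent of $\bar H(\cdot,z'')$. We conclude that \emph{\eqref{averaged} is an integrable polynomial on $\real^4$ for all $(I_1,\dots,I_\nu)$ in some non-empty open set.}

\subsubsection{Step 3: Even dimensions}
Suppose that the linear function $x'\mapsto\langle S(x'\wedge v),P\rangle$ does not vanish identically on the plane $P$. After multiplying $v$ by a constant, we can choose orthonormal coordinates $(s,r)$ on $P$ in which it equals $r$. With $A'=-\frac12r^2ds$, we have
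$$\bar H=H_0+\sum_jI_jb_j(s,r),$$
where $H_0$ is as in \eqref{martinet}. Fix the $I_j$, rescale $(s,r,c,\eta)$ to $(s/\ve,r/\ve,c/\ve^2,\eta/\ve^2)$ and multiply by $\ve^4$. This gives the integrable series $H_0+\ve^3\sum_jI_jb_j$. By Proposition~\ref{prop:martinet}, $\sum_jI_j\partial_sb_j=0$. The $I_j$ range over an open set, so each $b_j$ is a multiple of $r$. Since the decomposition was arbitrary, we have shown the following.
\begin{enumerate}
\item[\sf (E)] For all orthogonal planes $P$, $\Pi$ and all $v\in\real^n$, the functions $\langle S(x\wedge v),P\rangle$ and $\langle S(x\wedge v),\Pi\rangle$ of $x\in P$ are linearly dependent.
\end{enumerate}

\subsubsection{Step 4: Odd dimensions}
Let $S_P$ be the compression of $S$ to $\bigwedge^2P$. As $\dim P=3$, there is an orthonormal basis $e_0,e_1,e_2$ of $P$ such that the $e_i\wedge e_j$ are eigenvectors of $S_P$. Let $k_i$ be the eigenvalue of $e_0\wedge e_i$. Take $v=e_0$ and write $x'=se_0+r_1e_1+r_2e_2$. We can then use the potential $A'=\frac12(k_1r_1^2+k_2r_2^2)\,ds$, and \eqref{averaged} becomes the Hamiltonian of Proposition~\ref{prop:quartic}. Thus $k_1k_2(k_1-k_2)=0$. Permuting the basis, we see that all nonzero eigenvalues of $S_P$ are equal. In other words, we have the following.
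\begin{enumerate}
\item[\sf (O)] For every three-dimensional subspace $P$, the map $S_P$ is a multiple of an orthogonal projection.
\end{enumerate}

\subsubsection{Step 5: Constant curvature}
The next lemma is proved in Section~\ref{sec:proofalgebra}.

\begin{lemma}\label{lemma:algebra}
Let $S$ be an invertible symmetric endomorphism of $\so(n)$, $n\geq3$, satisfying the first Bianchi identity. Assume {\sf (E)} if $n$ is even and {\sf (O)} if $n$ is odd. Then $S$ is a multiple of the identity.
\end{lemma}

Both integrability and {\sf (A)} are open conditions, so $S_{q'}$ is a multiple of the identity for all $q'$ near $q$. Fix the two points of contact and vary $q'$ in an open subset of $\SO(n)$. The trace-free part of $\widehat R$, pulled back by $q'$, then stays equal to that of $R$. Hence $\widehat R$ is $\SO(n)$-invariant. Its sectional curvature is therefore the same on all planes, and so is that of $R$. Schur's lemma now gives (b). \qed

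\subsection{The two-dimensional case}\label{sec:surfaces}
Let $n=2$, so that $S=K-\widehat K$ is the difference of the Gaussian curvatures. Where $S\neq0$, equation \eqref{curvature} shows that $D^2$ has rank three and that $\Ann(D^2)$ is given by $u=0$, $\Lambda=0$. By \eqref{structure}, on this set
$$\ell_\lambda(a)=\pm S\,\langle a\wedge v,e_1\wedge e_2\rangle,\qquad\rho=|K-\widehat K|\,|v| .$$
Along a regular abnormal extremal, the velocity is therefore proportional to $v$, and $v$ is parallel by \eqref{transport}. These extremals are the rollings along geodesics, and they leave $q$ in every direction. Since $|v|$ is constant along them, Theorem~\ref{th:ranktwo} gives
$$dK(a)=d\widehat K(qa)\qquad\text{for all } a\in T_{\pi(q)}M .$$
This holds at all configurations near $q$. Rotating the configuration while fixing the points of contact, we get $d\widehat K=0$ and $dK=0$ near $\widehat\pi(q)$ and $\pi(q)$. This proves (b). \qed

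\subsection{Rolling of space forms}\label{sec:spaceform}
Assume now that $M$ and $\widehat M$ have constant curvatures $K$ and $\widehat K$. Working locally, we may take them to be complete and simply connected. We combine spectral invariants, compare \cite{JZ08}, with the moment map, following the scheme of \cite{BJ04}. Put $k=\lfloor(n+1)/2\rfloor$.

Let $\frakg_\kappa$ be $\so(n)\oplus\real^n$ with $[A,a]=Aa$ and $[a,b]=-\kappa\,a\wedge b$. This Lie algebra has index $k$. For each $\mu$, the polynomial
$$C_\kappa(\mu;\Lambda,\zeta)=\det(\mu-\Lambda)\big(\kappa\mu+\langle\zeta,(\mu-\Lambda)^{-1}\zeta\rangle\big)$$
is a Casimir function on $\frakg_\kappa^*$. Indeed, for $\kappa\neq0$ it is $\kappa$ times the characteristic polynomial of $\left(\begin{smallmatrix}\Lambda&\zeta\\-\zeta^\dagger/\kappa&0\end{smallmatrix}\right)$, on which the coadjoint action is by conjugation. The case $\kappa=0$ follows by continuity. For $\tau\in\real$, define
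$$K_\tau=\widehat K+\tau(K-\widehat K),\qquad\zeta_\tau=v-\tau u,\qquad f_{\mu,\tau}=C_{K_\tau}(\mu;\Lambda,\zeta_\tau).$$
These functions are $\SO(n)$-invariant, so they are defined on $T^*Q$. The coefficient of $\mu^{n-1}\tau^2$ is $2H$.

We first show that they commute. Let $\tau\neq\sigma$, and let $(A,a)$ and $(B,b)$ be the gradients of the Casimir functions defining $f_{\mu,\tau}$ and $f_{\mu',\sigma}$. Put $\phi=\langle\Lambda,[A,B]\rangle$ and $\psi=\langle\Lambda,a\wedge b\rangle$. By \eqref{structure},
\begin{align*}
\{f_{\mu,\tau},f_{\mu',\sigma}\}={}&\phi+(1-\sigma)\langle v,Ab\rangle-(1-\tau)\langle v,Ba\rangle\\
&+\big(\widehat K(\tau+\sigma-1)+\tau\sigma(K-\widehat K)\big)\psi .
\end{align*}
The Casimir property gives
$$\langle\zeta_\tau,Ba\rangle=\phi=-\langle\zeta_\sigma,Ab\rangle,\qquad\langle\zeta_\tau,Ab\rangle=K_\tau\psi,\qquad\langle\zeta_\sigma,Ba\rangle=-K_\sigma\psi .$$
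Since $(\sigma-\tau)v=\sigma\zeta_\tau-\tau\zeta_\sigma$, we obtain
$$(\sigma-\tau)\langle v,Ab\rangle=\sigma K_\tau\psi+\tau\phi,\qquad(\sigma-\tau)\langle v,Ba\rangle=\sigma\phi+\tau K_\sigma\psi .$$
On substitution, the coefficients of both $\phi$ and $\psi$ vanish. Hence all coefficients of the polynomial $(\mu,\tau)\mapsto f_{\mu,\tau}$ commute.

Next, fix a generic $\Lambda$, and let $u_j$, $v_j$ be the components of $u$, $v$ in its invariant planes. For odd $n$, let $u_0$, $v_0$ be the components in its kernel. Partial fractions in $\mu$ express $|u_j|^2$, $\langle u_j,v_j\rangle$ and $|v_j|^2$, as well as $u_0^2$ and $v_0^2$, as affine functions of the coefficients of $f_{\mu,\tau}$. So at least $n+k$ of these coefficients are independent.

Finally, the Lie algebra $\frakg=\frakg_K\oplus\frakg_{\widehat K}$ of infinitesimal isometries acts on $T^*Q$ and preserves every $f_{\mu,\tau}$. It has dimension $2N-2n$ and index $2k$. A generic pair $(u,\Lambda)$ has trivial stabilizer in $\so(n)$, so the moment map $J$ is generically a submersion. By Sadetov's theorem \cite{Sad04}, there are $\frac12(\dim\frakg+\operatorname{ind}\frakg)=N-n+k$ independent commuting polynomials on $\frakg^*$. Their pull-backs by $J$ commute with the $f_{\mu,\tau}$. The differential at $\lambda$ of a component of $J$ annihilates the orbit only if it comes from the stabilizer of $J(\lambda)$, which generically has dimension $2k$. Hence the two families together contain at least
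$$(N-n+k)+(n+k)-2k=N$$
independent functions. They are real analytic and polynomial in the momenta. This completes the proof of Theorem~\ref{th:main}. \qed

\section{Proofs}\label{sec:proofs}
\subsection{Proof of Lemmas~\ref{lemma:ziglin} and \ref{lemma:zoom}}\label{sec:prooflimits}
For Lemma~\ref{lemma:ziglin}, start with a complete family $F_1,\dots,F_m$. After multiplication by powers of $\ve$, it lies in $\field[z][[\ve]]$. Let $f_i$ be the constant terms, and let $e$ be the order in $\ve$ of $dF_1\wedge\dots\wedge dF_m$.

If $e>0$, the $f_i$ are algebraically dependent by the Jacobian criterion. Choose a nonzero polynomial $\mathcal P$ of least degree with $\mathcal P(f_1,\dots,f_m)=0$, and an index $j$ with $\partial_j\mathcal P\neq0$. By minimality, $\partial_j\mathcal P(f)\neq0$. Replace $F_j$ by $\mathcal P(F)/\ve\in\field[z][[\ve]]$. The new family consists of integrals, and by the chain rule the rank of its matrix of brackets has not increased. The wedge product is multiplied by $\partial_j\mathcal P(F)/\ve$, so its order is now $e-1$. After $e$ steps the constant terms are independent. The first two conditions in \eqref{complete} pass to the constant terms, which proves the lemma.

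For Lemma~\ref{lemma:zoom}, note that all components of $\Phi_\ve$ are divisible by $\ve$. Hence $f\mapsto f\circ\Phi_\ve$ is a ring homomorphism $\real[[z]]\to\field[z][[\ve]]$, and
$$\{f\circ\Phi_\ve,g\circ\Phi_\ve\}=\ve^4\{f,g\}\circ\Phi_\ve .$$
This homomorphism is injective. Indeed, $\partial_{z_i}(f\circ\Phi_\ve)$ is a power of $\ve$ times $(\partial_{z_i}f)\circ\Phi_\ve$, so the kernel is closed under differentiation. Setting $\ve=0$, we see that all derivatives of an element of the kernel vanish at the origin. The Jacobian matrix of $\Phi_\ve$ is invertible over $\field((\ve))$, so the Taylor series of a family as in Definition~\ref{def:integrable} are mapped to a complete family for $H\circ\Phi_\ve$. \qed

\subsection{Proof of Proposition~\ref{prop:martinet}}\label{sec:proofmartinet}
The idea is that the momentum $c$ must extend to an integral of the perturbed system, and that this would force a rational relation between two elliptic integrals.

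\subsubsection{The unperturbed flow}
The equations of $H_0$ are
$$\dot r=\eta,\qquad\dot\eta=ur,\qquad\dot s=u,$$
while $c$, $z''$ and the energy $E=H_0$ are constant. Let $c>0$. The origin of the $(r,\eta)$-plane is a hyperbolic equilibrium of energy $\frac12c^2$, with two homoclinic loops. For $E>\frac12c^2$, the motion of $(r,\eta)$ is periodic and crosses $r=0$. Let $T$ be the period, and let $U=\oint u\,dt$ be the increase in $s$ over one period.

Consider the orbit through $(0,\eta)$ as $\eta\downarrow0$. Then $T$ is asymptotic to a positive multiple of $\log(1/\eta)$. On the other hand, $cT-U=\frac12\oint r^2dt$ converges to the corresponding integral over the two loops, which is finite and positive. In particular, $U>0$ for small $\eta$. No rational function of $\eta$ has logarithmic growth. Writing $aT+bU=(a+cb)T-b(cT-U)$, we obtain the following.
\begin{enumerate}
\item[$(*)$] If polynomials $a,b$ satisfy $aT+bU=0$ on $\{r=0,\ \eta>0,\ c>0\}$, then $a$ and $b$ vanish on $\{r=0\}$.
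\end{enumerate}

We also need two integrals. From $\dot\eta=ur$ we get $\oint ur\,dt=0$. Furthermore,
$$\frac d{dt}(r\eta)=\eta^2+ur^2,\qquad ur^2=2cu-2u^2=2cu-4E+2\eta^2 .$$
Integrating both identities and eliminating $\oint\eta^2dt$, we find
\begin{equation}\label{periods}
\oint ur^2\,dt=\tfrac13(2cU-4ET).
\end{equation}

\subsubsection{The perturbation}
Let $G_i=g_i+O(\ve)$ be as in Lemma~\ref{lemma:ziglin}. Each $g_i$ is constant along the flow of $H_0$, so it is unchanged when $s$ is replaced by $s+jU$, $j\in\mathbb Z$. It is a polynomial, and $U\neq0$ on an open set, so $\partial_sg_i=0$. Thus $c$ commutes with all $g_i$. Since the $dg_i$ span a coisotropic space, $dc$ belongs to their span, and $c$ is algebraic over $\real(g_1,\dots,g_m)$. Choose a nonzero polynomial $\mathcal P$, of least degree in its first variable, with $\mathcal P(c,g)=0$. Then $\Theta=\partial_c\mathcal P(c,g)$ is a nonzero polynomial integral of $H_0$.

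The series $\mathcal P(c,G)$ has no constant term. Let $\Psi$ be its coefficient of $\ve^e$. Comparing the coefficients of $\ve^e$ in the identity
$$\{H_\ve,\mathcal P(c,G)\}=\partial_c\mathcal P(c,G)\,\{H_\ve,c\},$$
we get $\{H_0,\Psi\}=-\Theta\,\partial_sH_1$. Integrate this over $j$ periods. Displaying only the variable $s$, we have
$$\Psi(s+jU)-\Psi(s)=-j\,\Theta\oint\partial_sH_1\,dt .$$
Both sides are polynomials in $j$. Comparing their linear terms and using \eqref{periods}, we obtain
$$\Theta\big(\kappa_0-\tfrac43E\kappa_2\big)\,T+\big(\partial_s\Psi+\tfrac23c\kappa_2\Theta\big)\,U=0 .$$
By $(*)$, the polynomial $\Theta(\kappa_0-\frac43E\kappa_2)$ vanishes on $\{r=0\}$. The integral $\Theta$ does not vanish identically there, because the orbits meeting this hyperplane fill an open set. Hence $\kappa_0=\frac23(\eta^2+c^2)\kappa_2$ for all $\eta$ and $c$, and so $\kappa_0=\kappa_2=0$. \qed

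\subsection{Proof of Theorem~\ref{th:ranktwo}}\label{sec:proofranktwo}
Let $\lambda(s)$ be a regular abnormal extremal with $\lambda(0)$ over $q$, parametrized so that its projection has unit speed. Choose the orthonormal frame such that this projection is an integral curve of $X_1$. Then $\lambda(s)$ is an integral curve of $\vec h_{X_1}$. Put $X_3=[X_2,X_1]$.

Take a submanifold of codimension two through $q$, transverse to $D$, with coordinates $y$ centered at $q$. Let $(s,r,y)$ be the point reached from $y$ by following $X_1$ for time $s$ and then $X_2$ for time $r$. In these coordinates,
$$X_2=\partial_r,\qquad X_1|_{r=0}=\partial_s,\qquad X_3=\partial_rX_1 .$$
Since $X_3$ is not in $D$, its $y$-component along $\{s=r=0\}$ is a non-vanishing vector field. We choose the coordinates $y$ such that this vector field is $\partial_{y_1}$. The covector $\lambda(s)$ annihilates $D$, and its $dy$-components are constant because $X_1=\partial_s$ on $\{r=0\}$. So $\lambda(s)=\alpha$ for a constant combination $\alpha$ of the $dy_k$. It annihilates $X_3$, and hence does not involve $dy_1$.

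Consider the function $f=\alpha(X_1)$. By the above,
$$f(s,0,y)=0,\qquad\partial_rf(0,0,y)=0,\qquad\partial_rf(s,0,0)=0 .$$
Furthermore, $b(s):=-\partial_r^2f(s,0,0)=\ell_{\lambda(s)}(X_2)$. As $\ell_{\lambda(s)}(X_1)=0$, we have $|b(s)|=\rho(\lambda(s))$. Multiplying the extremal by a constant, we may assume that $b(0)=1$. The Taylor series of $f$ then begins with $-\frac12r^2+f_3$, where the cubic term satisfies
$$\partial_sf_3=-\tfrac12b'(0)r^2+rL(y)$$
for some linear function $L$.

Apply the map \eqref{zoom} with this $\alpha$ and with $\beta=0$. Denote the momenta of $s$ and $r$ by $c$ and $\eta$. Then $\ve^{-3}h_{X_2}\circ\Phi_\ve=\eta$, and
$$\ve^{-3}h_{X_1}\circ\Phi_\ve=c-\tfrac12r^2+\ve\big(r\,p(X_3|_q)+f_3\big)+O(\ve^2).$$
Therefore $\ve^{-6}H\circ\Phi_\ve=H_0+\ve H_1+O(\ve^2)$, with $H_0$ as in \eqref{martinet} and
$$\partial_sH_1=L(y)\,ur-\tfrac12b'(0)\,ur^2 .$$
This series is integrable by Lemma~\ref{lemma:zoom}. Proposition~\ref{prop:martinet} gives $b'(0)=0$. \qed

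\subsection{Proof of Lemma~\ref{lemma:algebra}}\label{sec:proofalgebra}
Write $\calK(a,b)=\langle S(a\wedge b),a\wedge b\rangle$. By the Bianchi identity, $S$ is recovered from $\calK$ by polarization. In particular, the planes $P$ with $\langle SP,P\rangle\neq0$ are dense. We will also use that any two planes are linked by a chain of planes in which consecutive members lie in a common three-dimensional subspace.

\subsubsection{Even dimensions}
Let $P=e_1\wedge e_2$ be a plane with $\langle SP,P\rangle\neq0$, and let $\Pi$ be a plane orthogonal to it. Condition {\sf (E)} says that
$$\langle(SP)e_1,v\rangle\,\langle(S\Pi)e_2,v\rangle=\langle(SP)e_2,v\rangle\,\langle(S\Pi)e_1,v\rangle\qquad\text{for all } v .$$
The vectors $(SP)e_1$ and $(SP)e_2$ are independent, as one sees from their components in $P$. By unique factorization, there is a number $\mu$ with $(S\Pi)e_i=\mu(SP)e_i$ for $i=1,2$. This means that $S(\Pi-\mu P)\in\bigwedge^2P^\perp$.

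The elements $\Pi-\mu P$ span a subspace of $\real P\oplus\bigwedge^2P^\perp$ which projects onto $\bigwedge^2P^\perp$. Since $S$ is injective, it maps this subspace onto $\bigwedge^2P^\perp$. Hence $S^{-1}\Pi\in\real P\oplus\bigwedge^2P^\perp$, and so
$$[S^{-1}\Pi,P]=0 .$$
By continuity, this holds for all pairs of orthogonal planes.

If $n\geq6$, the centralizer of $\bigwedge^2\Pi^\perp$ in $\so(n)$ is $\real\Pi$. So every plane is an eigenvector of $S$. Then $S$ is scalar on $\bigwedge^2P$ for each three-dimensional $P$, and hence scalar.

If $n=4$, write $\Pi=\Pi^++\Pi^-$ for the self-dual and anti-self-dual parts. Their directions can be chosen independently, and the centralizer in question is spanned by $\Pi^+$ and $\Pi^-$. Applying this to the planes $\Pi^+\pm\Pi^-$, we see that $S^{-1}\Pi^+$ lies in the span of $\Pi^+$ and $\Pi^-$ for every choice of $\Pi^-$. So it is a multiple of $\Pi^+$. Thus $S$ is scalar on the self-dual forms, and likewise on the anti-self-dual forms. By the Bianchi identity, the two scalars are equal.

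\subsubsection{Odd dimensions}
The case $n=3$ is immediate, so let $n\geq5$. Where $S_P\neq0$, condition {\sf (O)} shows that the rank $d$ of $S_P$ equals $(\tr S_P)^2/\tr S_P^2$, and so it is locally constant. An identity $(\tr S_P)^2=d\tr S_P^2$ on an open subset of the Grassmannian holds everywhere by analyticity. Hence all nonzero $S_P$ have the same rank $d$. If $d=3$, every $S_P$ is scalar and so is $S$. We show that the other two cases contradict invertibility.

Suppose that $d=1$. For each $a$, the quadratic form $\calK(a,\cdot)$ then has rank at most one. By Gauss's lemma, $\calK(a,b)=f(a)\,\omega(a,b)^2$ with polynomials $f$ and $\omega$, where $\omega$ is linear in $b$. If $\omega$ is independent of $a$, then $\calK(a,a)=0$ forces $\calK=0$. So $f$ is a nonzero constant and $\omega$ is bilinear, and $\omega$ is skew-symmetric since $\calK(a,a)=0$. As $n$ is odd, there is a vector $e\neq0$ in its kernel. Polarization gives $S(e\wedge b)=0$ for all $b$, a contradiction.

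Suppose that $d=2$. Multiply $S$ by a constant such that the maximum of $|\langle S\Pi,\Pi\rangle|$ over all planes is $1$, attained at a plane $\Pi_0=a\wedge b$ with $\langle S\Pi_0,\Pi_0\rangle=1$ and $a,b$ orthonormal. For every three-dimensional $P\supseteq\Pi_0$, the map $S_P$ has eigenvalues $1,1,0$, and $\Pi_0$ is an eigenvector with eigenvalue $1$. Taking the trace and determinant of the remaining block, we get for all $c\in\Pi_0^\perp$
$$\calK(a,c)+\calK(b,c)=|c|^2,\qquad\calK(a,c)\,\calK(b,c)=\langle S(a\wedge c),b\wedge c\rangle^2 .$$
After rotating $a$ and $b$, we may assume that $\calK(b,c_0)=0$ for some $c_0\neq0$ in $\Pi_0^\perp$.

We claim that $\calK(b,\cdot)$ vanishes on $\Pi_0^\perp$. The form $|c|^2$ has rank $n-2\geq3$ and is therefore irreducible. If $\calK(a,\cdot)$ and $\calK(b,\cdot)$ were coprime, the second identity would make each of them a multiple of the square of a linear form, and their sum would have rank at most two. So they have a common factor. This factor divides $|c|^2$, and hence both forms are multiples of $|c|^2$. Evaluation at $c_0$ proves the claim.

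It follows that $\calK(a,c)=|c|^2$ for $c\in\Pi_0^\perp$. Since $\Pi_0$ is an eigenvector of each $S_P$ above, the same holds for all $c\perp a$. Consequently, for every three-dimensional $P$ containing $a$, the map $S_P$ is the orthogonal projection onto $a\wedge P$. Every plane lies in such a $P$. So $S$ has the same sectional curvatures as the orthogonal projection of $\so(n)$ onto $a\wedge\real^n$. This projection also satisfies the Bianchi identity, so it equals $S$. It is not invertible, which is again a contradiction. \qed

\end{document}
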